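\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathsf U_q}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\per}{\operatorname{per}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Exact Rates of Equidistribution for Permanents of Random Matrices over Finite Fields of Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix an odd prime power $q$. Let $A_n$ be an $n\times n$ matrix whose independent entries equal $0$ with probability $\rho$ and are otherwise uniform on $\F^\times$. For uniform entries, that is, $\rho=1/q$, Sun, Yang, and Zeng showed that $\per(A_n)$ is within $O((\log n)/n)$ of uniform, and Khodabandeh and Shinkar obtained an exponential bound. We determine the distance asymptotically for all $\rho$ from $1/q+C(\log n)/n$ to $1$:
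\[
\frac12\sum_{x\in\F}\left|\Pr[\per(A_n)=x]-\frac1q\right|
=\left(1-\frac1q+o(1)\right)\Pr[A_n\text{ has a zero row or column}].
\]
For fixed $\rho\in(1/q,1)$ this is $(2-2/q+o(1))n\rho^n$. The range includes all sparse matrices, and the formula extends to a wider class of entry laws with positive Fourier coefficients. For uniform entries we obtain the bound $n^{O(1)}q^{-n}$, whose exponential rate is optimal.
\end{abstract}

\section{Introduction}

The permanent of $A=(a_{ij})\in\F^{n\times n}$ is $\per(A)=\sum_{\sigma\in S_n}\prod_ia_{i,\sigma(i)}$. We call the rows and columns of $A$ its \emph{lines}. A zero line forces the permanent to vanish, and so biases the permanent of a random matrix toward zero. We show that, for a broad class of entry laws in odd characteristic, zero lines explain asymptotically all of the bias. Throughout, $q$ is a fixed odd prime power, $\U$ is the uniform law on $\F$, $\mathcal L(X)$ is the law of $X$, and $\dtv$ is total-variation distance.

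For a uniformly random matrix, Ghasemi, Gross, and Kopparty \cite{GGK} conjectured that the permanent is asymptotically uniform. Hunter, Kwan, and Sauermann \cite{HKS} proved this up to an error $O(q^{-3})$. Over prime fields, they obtained the same limiting error for every fixed nonconstant entry law. Sun, Yang, and Zeng \cite{SYZ} settled the conjecture, with distance $O((\log n)/n)$. Khodabandeh and Shinkar \cite{KS} improved the bound to $O((q^{-1/2}+(2q)^{-1})^n)$ and asked for the correct exponent. These results do not determine the size of the distance, and they do not treat sparse matrices.

Much more is known for determinants. Over prime fields, rank universality has a sharp threshold at density $(\log n)/n$; see Lee \cite{Lee}. Over the reals, the singularity probability of a sparse Bernoulli matrix is asymptotic to the probability of a zero line, in ranges treated by Basak and Rudelson \cite{BR} and by Litvak and Tikhomirov \cite{LT}. Jain, Sah, and Sawhney \cite{JSS} proved the same for every fixed density below $1/2$. Our result is a counterpart of these last theorems for the permanent over $\F$.

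Fix a nontrivial additive character $\psi$ of $\F$. A law $\nu$ on $\F$ is \emph{positive definite} if $\widehat\nu(t)=\sum_x\nu(x)\psi(tx)\geq0$ for all $t$. For such a law, set
\[
\rho=\nu(0),\qquad \alpha=1-\rho,\qquad \tau=\min_{t\neq0}\widehat\nu(t).
\]
We call it \emph{$\eps$-admissible} if also $\nu(x)\geq\eps\alpha$ for all $x\neq0$, where $0<\eps\leq1/(q-1)$. The main examples are the laws of the abstract,
\[
\mu_\beta=(1-\beta)\delta_0+\beta\U\qquad(0\leq\beta\leq1).
\]
They are admissible for every such $\eps$, and have $\tau=1-\beta=(q\rho-1)/(q-1)$. Every symmetric law of full support with $\rho>1/2$ is also admissible for some $\eps$, and has $\tau>0$.

Let $A_n$ have independent entries with law $\nu$, which may depend on $n$. Let $\pi_n$ be the probability that $A_n$ has a zero line. Then
\begin{equation}\label{pibounds}
2n\rho^n-2n^2\rho^{2n-1}\leq\pi_n\leq2n\rho^n
\qquad\text{and}\qquad
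\pi_n\geq1-e^{-n\rho^n}.
\end{equation}

\begin{theorem}\label{main}
There are $c,C>0$, depending only on $q$ and $\eps$, such that for every $n\geq1$ and every $\eps$-admissible law $\nu$,
\begin{equation}\label{mainbound}
\dtv\bigl(\mathcal L(\per(A_n)),\ \pi_n\delta_0+(1-\pi_n)\U\bigr)
\leq C\rho^n\left(1+n(1+\alpha n)^Ce^{-c\tau\alpha n}\right).
\end{equation}
\end{theorem}

\begin{corollary}\label{exact}
There are $c_1,C_1>0$, depending only on $q$ and $\eps$, with the following properties.
\begin{enumerate}[(i)]
\item Uniformly over all $\eps$-admissible laws with $\tau\geq C_1(\log n)/n$,
\begin{equation}\label{exactformula}
\dtv\bigl(\mathcal L(\per(A_n)),\U\bigr)=\left(1-\frac1q+O(n^{-c_1})\right)\pi_n.
\end{equation}
\item For $\nu=\U$ and large $n$, this distance lies between $nq^{-n}$ and $n^{C_1}q^{-n}$.
\end{enumerate}
\end{corollary}

In particular, under the hypothesis of (i), the permanent is asymptotically uniform exactly when $\alpha n-\log n\to\infty$, and the distance is then $(2-2/q+o(1))n\rho^n$. The laws $\mu_\beta$ are extremal, so we also obtain an optimal bound without any assumption of positivity or identical distribution.

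\begin{corollary}\label{extremal}
Let $C_1(\log n)/n\leq\tau\leq1$. Suppose that the entries of $A\in\F^{n\times n}$ are independent and satisfy $|\E\psi(ta_{ij})|\leq\tau$ for all $t\neq0$. Then
\[
\max_{x\in\F}\left|\Pr[\per(A)=x]-\frac1q\right|\leq\left(1-\frac1q+O(n^{-c_1})\right)\pi_n,
\]
where $\pi_n$ is computed for $\mu_{1-\tau}$. Entries with law $\mu_{1-\tau}$ attain this bound.
\end{corollary}

Part (ii) of Corollary~\ref{exact} sharpens the bounds of \cite{SYZ,KS} for each fixed $q$ and gives the exponent asked for in \cite{KS}. Two limitations should be noted. Our constants depend on $q$, whereas those in \cite{SYZ,KS} do not. Also, we expect \eqref{exactformula} to hold for $0\leq\tau<C_1(\log n)/n$, and hence for exactly uniform entries, but we do not prove this. In that window our upper and lower bounds differ by a polynomial factor.

The proof rests on the fact that setting entries to zero can only increase the bias. Each use of this fact also makes zero lines more likely, which would destroy the constant in \eqref{exactformula}. To avoid the loss, we write $\nu$ as a mixture of positive definite laws and reveal which component each entry uses. Most zero lines come from an atypical pattern of components, and we treat such lines separately. Typical lines vanish with a much smaller probability, so for them it suffices to find the right exponential rate. For dense matrices, we do this by combining a recurrence that removes rows with an estimate for adding columns. For sparse matrices, we merge lines to create a denser block and cover everything outside it by a nonzero minor.

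Several ingredients come from earlier work. The square-zero algebra and the merging of two lines appear in \cite{SYZ}, and the latter is akin to the reduction of Karp and Sipser \cite{KarpSipser}. For uniform entries, the zeroing of entries in a column and the three-row character sum in Lemma~\ref{squarestep} are due to Khodabandeh and Shinkar \cite[Lemmas~4.5 and~4.6]{KS}. The underlying multilinear positivity is used by Lovett \cite{Lovett}, and Fourier comparison with a lazier law by Kahn, Koml\'os, and Szemer\'edi \cite{KKS}. We grow minors as in \cite{HKS}, and the sparse argument follows the absorbing method \cite{RRS}.

\medskip
Section~\ref{tools} contains the comparison estimates and the lower bound. Sections~\ref{dense} and~\ref{sparse} prove the upper bound for dense and sparse matrices. Section~\ref{completion} deduces the stated results.

\section{Algebraic encoding and comparison estimates}\label{tools}

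Let $R_n=\F[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)$ and $x_S=\prod_{j\in S}x_j$. Write $\langle F\rangle$ for the coefficient of $x_1\cdots x_n$ in $F$. We identify the rows of an $m\times n$ matrix with the linear forms $L_i=\sum_ja_{ij}x_j$. Expanding shows that the coefficient of $x_S$ in $L_1\cdots L_m$ is the permanent of the submatrix with column set $S$. All minors below are permanental minors.

Suppose that $F\in R_n$ is homogeneous with a nonzero coefficient at $x_S$, and that $L$ is a linear form. The coefficients of $x_{S\cup\{j\}}$ in $LF$ show that
\begin{equation}\label{extension}
LF=0\ \text{ determines the coordinates of $L$ outside $S$ from those in $S$.}
\end{equation}
Similarly, a nonzero minor remains nonzero after adjoining a row $i$ and a column $j$ unless $a_{ij}$ takes one \emph{forbidden value}. That value depends only on the other entries of the enlarged submatrix.

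By Fourier inversion, a positive definite law is symmetric and has its largest atom at zero. The same holds for every linear image of a vector with independent positive definite coordinates. For a random square matrix, define
\[
b(A)=\max_{t\neq0}|\E\psi(t\per(A))|.
\]
By the triangle inequality, $b(A)$ is at most the average of its conditional values under any conditioning.

\begin{lemma}\label{comparison}
Let $m\geq1$, and let $u=(u_1,\ldots,u_m)$ and $u'=(u_1',\ldots,u_m')$ each consist of independent random vectors in $\F^n$. Suppose that $|\E\psi(z\cdot u_i)|\leq\E\psi(z\cdot u_i')$ for all $i$ and $z$. Then $|\E\psi(\Phi(u))|\leq\E\psi(\Phi(u'))$ for every multilinear form $\Phi$. For every vector-valued multilinear map $\Phi$, one has $\Pr[\Phi(u)=0]\leq\Pr[\Phi(u')=0]$.
\end{lemma}

\begin{proof}
Conditioning on $u_2,\ldots,u_m$ gives $|\E\psi(\Phi(u))|\leq\E\psi(\Phi(u_1',u_2,\ldots,u_m))$. The right side is nonnegative, and we repeat the step in each remaining argument. The second assertion follows by averaging the first over the forms $\ell\circ\Phi$, where $\ell$ is a linear functional.
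\end{proof}

Thus, when entries are independent, we may replace each entry law by one whose Fourier transform dominates its own in absolute value. A positive definite entry may be kept, and any entry may be replaced by zero. The next lemma also holds with rows and columns interchanged.

\begin{lemma}\label{contraction}
Let $A$ be a square matrix of order at least $3$ with independent entries.
\begin{enumerate}[(a)]
\item Suppose that a nonempty square block $X$ has positive definite entries, all other entries are deterministic, and the complementary minor is nonzero. Then $b(A)\leq b(X)$.
\item Suppose that column $j$ is deterministic, all other entries are positive definite, and $a_{ij}\neq0$. Deleting row $i$ and column $j$ does not decrease $b$.
\item In (b), suppose also that $a_{i'j}\neq0$ for some $i'\neq i$. Adding $a_{ij}/a_{i'j}$ times row $i'$ to row $i$, and then deleting row $i'$ and column $j$, does not decrease $b$.
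\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma~\ref{comparison} to the rows meeting $X$, replacing their entries outside $X$ by zero. For (b) and (c), condition on the one or two chosen rows. Apply the lemma to the other rows, replacing their entries in column $j$ by zero, and then average over the chosen rows. In each case the new permanent is a fixed nonzero multiple of the permanent of the stated smaller matrix.
\end{proof}

We call the operation in (c) \emph{merging} row $i'$ into row $i$. We next prove the lower bound.

\begin{lemma}\label{lower}
If $\nu$ is positive definite, then $\E\psi(t\per(A_n))\geq\pi_n-4\rho^n$ for all $t\neq0$.
\end{lemma}

\begin{proof}
Let $Z$ be the event that $A_n$ has a zero line. Let $e_n\geq0$ be least such that $\E[\1_{Z^c}\psi(t\per(A_n))]\geq-e_n$ for all $t\neq0$. These expectations are real by symmetry. We must show that $e_n\leq4\rho^n$, and clearly $e_1\leq\rho$.

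For $n\geq2$, let $A^-$ consist of the first $n-1$ rows. Let $Y$ be the event that no row of $A^-$ and no column of $A_n$ is zero. Replacing $Z^c$ by $Y$ changes the expectation by at most $\rho^n$. We split according to the number of zero columns of $A^-$.

If there are none, then $A^-$ determines $Y$, and the average over the last row is nonnegative. If there are at least two, then $\per(A_n)=0$, so the contribution is again nonnegative. The outcomes in $Y$ for which column $j$ is the only zero column of $A^-$ are those in which that column is zero, $a_{nj}\neq0$, and the submatrix complementary to $a_{nj}$ has no zero line. They contribute at least $-\alpha\rho^{n-1}e_{n-1}$. Hence
\[
e_n\leq\rho^n+n\alpha\rho^{n-1}e_{n-1}.
\]
This gives $e_2\leq3\rho^2$. For $n\geq3$ we have $n\alpha(1-\alpha)^{n-2}\leq3/4$, and induction completes the proof.
\end{proof}

\section{Dense matrices and dimension reduction}\label{dense}

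In this section, constants depend only on $q$ and $\beta_0$.

\begin{proposition}\label{denseprop}
Let $\beta_0>0$. If $\nu$ is positive definite and $q\min_x\nu(x)\geq\beta_0$, then for every $N\geq1$,
\[
b(A_N)\leq2N\rho^N+CN^C\rho^Ne^{-c\tau N}.
\]
\end{proposition}

We may assume that $N\geq4$. Put $\beta=q\min_x\nu(x)$, $\theta=1-\beta_0/2$, and $\Delta=\rho-1/q$. Then $\rho\leq\theta$. Fourier inversion gives $q\Delta=\sum_{t\neq0}\widehat\nu(t)$ and $q\nu(x)\geq1-q\Delta$, so
\begin{equation}\label{Delta}
\tau\leq\tfrac32\Delta\qquad\text{and}\qquad1-\beta\leq q\Delta.
\end{equation}
Since $\nu-\beta\U$ is a nonnegative measure of mass $1-\beta$, we have $\tau\leq1-\beta$. Thus $\nu-\beta\U-\tau\delta_0$ has nonnegative Fourier transform. It is therefore nonnegative at zero, as it is elsewhere. Consequently,
\[
\nu=\tau\delta_0+\beta\U+(1-\tau-\beta)\kappa
\]
for a positive definite law $\kappa$. We generate each entry by first choosing its \emph{type}, which is one of these three components. A position of the first type is a \emph{hole}, and one of the second type is \emph{free}. Given the types, the entries are independent and positive definite.

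Fix $h\geq0$ and $1\leq\lambda\leq3/2$. No constant will depend on these two parameters. A line is \emph{regular} if it has at most $h$ holes. Let $\G$ be the event that all lines of the matrix under discussion are regular. This event depends only on the types, and it passes to submatrices. Set
\[
\Lambda=\lambda^h,\qquad \sigma=\rho-\tau+\frac{\tau}{\lambda}\geq\frac1q+\frac\Delta2,
\]
where the inequality uses \eqref{Delta}. The indicator of regularity is at most $\lambda^{h-\#\text{holes}}$, so a line of length $s$ satisfies
\begin{equation}\label{zeroline}
\Pr[\text{the line is regular and zero}]\leq\Lambda\sigma^s.
\end{equation}
For independent rows $L_i\in R_n$ with coordinates of law $\nu$, define
\[
p(m,n)=\Pr[\G,\ L_1\cdots L_m=0],\qquad
B(n)=\max_{t\neq0}\E[\1_\G\psi(t\per(A_n))].
\]
Here $p(0,n)=0$. Consider the first row at which the product vanishes. By \eqref{extension}, \eqref{zeroline}, and the fact that largest atoms are at zero,
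\begin{equation}\label{trivial}
p(m,n)\leq\sum_{s<m}\Lambda\sigma^{n-s}\leq mq^m\Lambda\sigma^n.
\end{equation}

We first estimate the effect of additional columns.

\begin{lemma}\label{columns}
For every $\zeta>0$ there are positive integers $r,P,k_1$, depending only on $\zeta,q,\beta_0$, such that for $n-m\geq k_1$,
\[
p(m,n+r)\leq\zeta^rp(m,n)+P\sum_{j=1}^m\frac{p(j,n)}j.
\]
\end{lemma}

\begin{proof}
In a list of rows with zero product, call a row \emph{pivotal} if the product of the others is nonzero. Restrict the matrix to its first $n$ columns, and retain the condition $\G$ only for this restriction. On the event being estimated, there is a least $j$ with $L_1\cdots L_j=0$, and row $j$ is pivotal in this list. By exchangeability of the first $j$ rows, the probability that this happens with fewer than $P$ pivotal rows is at most $Pp(j,n)/j$.

Now condition on $\G$ and on values of the first $j$ rows for which the product first vanishes at row $j$ and at least $P\geq2$ rows are pivotal. Given $\G$ and all other entries and types, each position is free with probability at least $\beta$. Each entry of a later row therefore has conditional atoms at most $\theta$. Choose $P$ pivotal rows. Applying \eqref{extension} to each later row shows that they all remain pivotal among the $m$ rows, except with probability at most $P\theta^{k_1}/(1-\theta)$. Suppose that they do.

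View the columns as linear forms in a copy of $R_m$ with generators $y_1,\ldots,y_m$, and append the $r$ new columns one at a time. Let $V$ and $V'$ be the spans of the products of $m-1$ and of $m-2$ distinct current columns. For the row product to remain zero, the next column $z$ must satisfy $zV=0$. This condition has codimension $\dim V$. Appending $z$ replaces $V$ by $V+zV'$. Hence, as long as the product remains zero, $\dim V$ increases unless $z$ lies in the subspace
\[
W=\{z:\ zV=0,\ zV'\subseteq V\}.
\]
Every $z\in W$ satisfies $z^2V'=0$. If $i\neq i'$ are chosen pivotal rows, then the product of the other $m-2$ rows is nonzero. Since $q$ is odd,
\[
(y_i-y_{i'})^2V'=-2y_iy_{i'}V'\neq0.
\]
The $P$ corresponding generators are therefore distinct modulo $W$, and $W$ has codimension at least $\log_qP$.

A new column lies in a given subspace of codimension $s$ with probability at most $\theta^s$, since $s$ of its coordinates are then determined by the others. This is Odlyzko's observation \cite{Odlyzko}. Altogether, the conditional probability that the final product is zero is at most
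\[
\theta^{r(r-1)/2}+r\theta^{\log_qP}+\frac{P\theta^{k_1}}{1-\theta}.
\]
Choosing $r$, then $P$, then $k_1$ large makes this at most $\zeta^r$. The events on which we conditioned are disjoint and have total probability at most $p(m,n)$.
\end{proof}

Put $\beta_*=\beta/(\beta+q(1-\beta))$. The number $1-\beta^2\beta_*^2$ is bounded away from $1$, and by \eqref{Delta} it is at most $4q^2\Delta$. We can therefore fix a constant $K\geq1$ with
\begin{equation}\label{Kchoice}
(1-\beta^3)^K\leq\frac1{9q}\qquad\text{and}\qquad(1-\beta^2\beta_*^2)^K\leq\frac\Delta2.
\end{equation}
A \emph{gap} of $H=L_1\cdots L_m\in R_n$ is a set $S$ of $n-m$ columns with $x_SH\neq0$. We call $H$ \emph{spread} if it has $K$ disjoint gaps, and set $p'(m,n)=\Pr[\G,\ H\text{ is not spread}]$.

\begin{lemma}\label{spread}
If $k=n-m\geq1$ and $m>Kk$, then
\[
p'(m,n)\leq\sum_{s=0}^{Kk}n^s\bigl(p(m-s,n-s)+s\Lambda\sigma^{m-s}\bigr).
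\]
\end{lemma}

\begin{proof}
If $H$ is not spread, the union $T$ of a maximal family of disjoint gaps has size at most $Kk$ and meets every gap. Thus all $m\times m$ minors containing the columns in $T$ vanish. For fixed $T$, this event $E_T$ is the vanishing of a map that is multilinear in the rows.

Expose the types and a column $j\in T$. The column is regular and zero with probability at most $\Lambda\sigma^m$. If it is nonzero, choose a row $i$ with $a_{ij}\neq0$. Condition on that row, and use Lemma~\ref{comparison} to replace the other entries of the column by zero. The event becomes $E_{T\setminus\{j\}}$ for the matrix without row $i$ and column $j$. After $s=|T|$ such steps we obtain $\Pr[\G,E_T]\leq p(m-s,n-s)+s\Lambda\sigma^{m-s}$. Summing over $T$ proves the lemma.
\end{proof}

The next two lemmas reduce the dimension, first for rectangular and then for square matrices.

\begin{lemma}\label{rectanglestep}
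If $m\geq2$ and $k=n-m\geq2$, then
\[
p(m,n)\leq\tfrac89\sigma\,p(m-1,n-1)+p'(m-2,n-1)+m\Lambda\sigma^{m-1}.
\]
If $k\geq3K$, the same holds with $p$ in place of $p'$.
\end{lemma}

\begin{proof}
The last term covers the case in which the first column has at most one nonzero entry. Otherwise choose, using only that column, two rows $ax_1+u$ and $a'x_1+v$ with $aa'\neq0$. Given the types and these two rows, Lemma~\ref{comparison} lets us replace the other entries of the column by zero. Let $H\in R_{n-1}$ be the product of the other rows. The full product is now $x_1(av+a'u)H+uvH$, and its vanishing implies
\[
(av+a'u)H=0\qquad\text{and}\qquad u^2H=0.
\]
Given the types, $u$, and $H$, the first equation is no more likely than $vH=0$. Relax $\G$ to the corresponding event for the matrix formed by $v$ and the rows of $H$. This matrix is independent of $u$. It now suffices to prove that $\Pr_u[u^2H=0]\leq8/(9q)$ when $H$ is spread, and also when $H\neq0$ and $k\geq3K$.

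The gaps of $H$ have size $k+1\geq3$. In both cases there are $K$ disjoint triples, each contained in a gap. By \eqref{Kchoice}, except with probability $1/(9q)$, some gap $S$ contains three free positions of $u$. Fix the other coordinates of $u$. For each pair $i,j$ of these three positions, the equation $\langle x_{S\setminus\{i,j\}}u^2H\rangle=0$ has the form
\[
2\langle x_SH\rangle u_iu_j+(\text{an affine function of }u_i,u_j)=0.
\]
These three equations and the identities $u_i^q=u_i$ lower degrees. They reduce every polynomial function on the solution set to a combination of $1$ and the $3(q-1)$ powers $u_i^e$ with $1\leq e<q$. Every function on that set is polynomial, so the set has at most $3q-2$ points. Finally, $(3q-2)/q^3\leq7/(9q)$.
\end{proof}

\begin{lemma}\label{squarestep}
For $n\geq4$, one has $B(n)\leq\sigma B(n-1)+p'(n-3,n-1)+n^2\Lambda\sigma^{n-2}$.
\end{lemma}

\begin{proof}
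Fix $t\neq0$. The last term covers the case in which the first column has at most two nonzero entries. Otherwise choose three nonzero entries $a_1,a_2,a_3$, and let $u,v,w$ be the remaining parts of their rows. Given the types, replace the other entries of the column by zero, using Lemma~\ref{comparison}. Let $H\in R_{n-1}$ be the product of the other rows, and put $M(u,v)=\langle uvH\rangle$. The permanent becomes
\[
M(u,z)+a_1M(v,w),\qquad\text{where }z=a_3v+a_2w.
\]
Products $H$ that are not spread contribute at most $p'(n-3,n-1)$. Suppose that $H$ is spread, and note that its gaps are pairs.

Condition on $H$ and the types. Define $f(z)=\E_u\psi(tM(u,z))\geq0$ and $\omega=\E_vf(a_3v)$. Averaging over $v$ and $w$ before $u$ shows that $\E f(z)\leq\omega$, because their Fourier coefficients lie in $[0,1]$.

Suppose that a gap $\{i,j\}$ is free in both $v$ and $w$. Given $z$ and the other coordinates of $v$, the pair $(v_i,v_j)$ is uniform. As a function of this pair, $M(v,w)$ is $-2(a_3/a_2)\langle x_ix_jH\rangle v_iv_j$ plus an affine function. The average of $\psi(ta_1M(v,w))$ over the pair thus has modulus $1/q$. Let $\mathcal N$ be the event that no gap is free in both rows. We have shown that
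\begin{equation}\label{gain}
\bigl|\E_{u,v,w}\psi\bigl(tM(u,z)+ta_1M(v,w)\bigr)\bigr|\leq\omega\left(\frac1q+\1_{\mathcal N}\right).
\end{equation}
Relax $\G$ to the event $\G'$ for the square matrix formed by $u$, $v$, and the rows of $H$. That matrix has permanent $M(u,v)$, so $\E[\1_{\G'}\omega]\leq B(n-1)$.

To control $\mathcal N$, fix $H$ and all types except those of $v$ and $w$. Weight the law of the types of $v$ by $\1_{\G'}\omega$. Changing one position of $v$ to free preserves $\G'$ and multiplies $\omega$ by at least $1/q$. Indeed, setting that coordinate to zero does not decrease $\omega$, a free coordinate is zero with probability $1/q$, and $f\geq0$. Under the weighted law, each position is therefore free with probability at least $\beta_*$, given the others. The types of $w$ are unaffected by the weight. By \eqref{Kchoice}, $\mathcal N$ has weighted probability at most $\Delta/2$. Hence \eqref{gain} contributes at most $(1/q+\Delta/2)B(n-1)\leq\sigma B(n-1)$.
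\end{proof}

\begin{proof}[Proof of Proposition~\ref{denseprop}]
Apply Lemma~\ref{columns} with $\zeta=1/(36q^2)$, and put $Q=8P(9q^2)^r$. Define
\[
X_k=\max\left\{\frac{p(m,n)}{\Lambda m^Q\sigma^n}:\ 1\leq m\leq n-k,\ n\leq N\right\},
\]
where an empty maximum is zero. For $k\geq3K$, Lemma~\ref{rectanglestep} and $\sigma\geq1/q$ give $X_k\leq\frac89X_k+qX_{k+1}+q^{k+1}$. The case $m=1$ is covered here by \eqref{zeroline}. With $k_2=\max(k_1,3K)$, iteration gives
\[
X_{k_2}\leq(9q)^rX_{k_2+r}+O(1).
\]
For $m\geq Q$ we have $\sum_{j\leq m}j^{Q-1}\leq2m^Q/Q$. Use Lemma~\ref{columns} for these $m$, and \eqref{trivial} for $m<Q$. This gives
\[
X_{k_2+r}\leq q^r\left(\zeta^r+\frac{2P}Q\right)X_{k_2}+O(1)\leq\frac12(9q)^{-r}X_{k_2}+O(1).
\]
Since $X_{k_2}$ is finite, the two inequalities imply $X_{k_2}=O(1)$.

For $2\leq k\leq k_2$ and $n\leq N$, Lemma~\ref{spread} gives $p'(n-k,n)\leq N^{O(1)}(1+X_k)\Lambda\sigma^n$. If its hypothesis fails, then $n$ is bounded and this estimate is trivial. Lemma~\ref{rectanglestep} now yields $X_k\leq N^{O(1)}(1+X_{k+1})$ for $2\leq k<k_2$, and hence $X_2\leq N^{O(1)}$. Iterating Lemma~\ref{squarestep}, we conclude that
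\begin{equation}\label{regularbound}
B(n)\leq N^{O(1)}\Lambda\sigma^n\qquad(n\leq N).
\end{equation}

We use \eqref{regularbound} twice. With $h=N$ and $\lambda=1$, it gives $b(A_{N-1})\leq N^{O(1)}\rho^N$. Next fix $0<\eta\leq1/2$ with $(1+\eta)^3\theta\leq1$, and take $\lambda=1+\eta$ and $h=(1+\eta)\tau N$. Then
\[
\Lambda\sigma^N\leq\rho^N\exp\left(\eta\tau N\left(1+\eta-\frac1{(1+\eta)\rho}\right)\right)\leq\rho^Ne^{-\eta^2\tau N}.
\]
By Chernoff's inequality, a given line is irregular with probability at most $e^{-\eta^2\tau N/3}$.

The conditional expectation of $\psi(t\per(A_N))$ given the types is nonnegative by Lemma~\ref{comparison}. We may therefore take a union bound over the lines $v$:
\[
0\leq\E\psi(t\per(A_N))\leq B(N)+\sum_v\E[\1_{\{v\text{ irregular}\}}\psi(t\per(A_N))].
\]
In each summand, condition only on the types and values of $v$. The case $v=0$ contributes at most $\rho^N$. In every other case Lemma~\ref{contraction}(b) applies. Thus
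\[
b(A_N)\leq B(N)+2N\rho^N+2Ne^{-\eta^2\tau N/3}b(A_{N-1}),
\]
and the proposition follows.
\end{proof}

\section{Sparse matrices and absorption}\label{sparse}

Write $b_m(\beta)$ for $b(A_m)$ when $\nu=\mu_\beta$. We regard a set of matrix positions as a bipartite graph on the lines. The following lemma reduces a sparse matrix to a smaller one with more nonzero entries in each line.

\begin{lemma}\label{absorption}
For every $c_0>0$ there are $\overline\beta,D_0>0$ with the following property. Let $D\geq D_0$ and $\beta=c_0D/n\leq\overline\beta$. Let $A$ be an $n\times n$ matrix with independent positive definite entries, and let $\Gamma$ be a bipartite graph on its lines with all degrees in $[D,10D]$. Suppose that
\[
\E\psi(ta_{ij})\leq1-\beta\quad\text{for all }i,j\text{ and }t\neq0,
\qquad
\Pr[a_{ij}=0]\leq\tfrac12\quad\text{for }ij\in\Gamma.
\]
Then
\[
b(A)\leq n2^{-0.9D}+\sup\{b_m(\beta'):\ m<n,\ \beta'\leq\tfrac12,\ \beta'm\geq10D\}.
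\]
\end{lemma}

\begin{proof}
We may assume that $n\leq2^D$. Choose a small absolute constant $\eta>0$, an integer $g\geq80/(\eta c_0)$, and $0<\gamma\leq1/2$ with $(6e\gamma)^{\eta c_0/24}\leq1/4$. Take $\overline\beta=\gamma/g^2$, and let $D_0$ be large. Put $r=\lfloor\eta n/g\rfloor$. Since $n\geq D$, we have $gr\geq\eta n/2$.

On each side of $\Gamma$, reserve disjoint sets of $2r$ \emph{seeds}, $3gr$ \emph{pool lines}, and $3gr$ \emph{connectors}. We can do this so that every line has at most $0.01D$ reserved neighbors. Indeed, a uniformly random choice violates this at a given line with probability at most $2^{10D}(8\eta)^{0.01D}<2^{-D-1}$.

We describe a procedure that exposes entries and applies Lemmas~\ref{comparison} and~\ref{contraction}. Whenever it fails, we bound the conditional value of $b$ by $1$.

\smallskip\noindent\emph{Step 1: merging.}
A seed becomes \emph{heavy} when $g$ pool lines have been merged into it. Expose connector columns one at a time until there are $r$ heavy rows. If the exposed column has nonzero entries in both a pool row and a seed that is not yet heavy, merge the pool row into the seed. Otherwise \emph{mark} the column. Then choose as its \emph{partner} a remaining unreserved $\Gamma$-neighbor in which it has a nonzero entry, and delete both lines. The procedure fails if there is no partner or if the connectors run out. Afterwards, create $r$ heavy columns in the same way, using the connector rows.

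At each stage, the current entries are independent and positive definite given the history. Merging can only decrease their Fourier coefficients, so the two hypotheses on the entries persist. In particular, every entry has largest atom at most $1-\beta/2$. At each exposure, at least $r$ pool lines and $r$ unfinished seeds are available. The connector is therefore marked with conditional probability at most $2e^{-\beta r/2}$.

Call the remaining lines that are not heavy \emph{light}. An entry in one heavy line has nontrivial Fourier coefficients at most $(1-\beta)^g$, and an entry in two heavy lines has coefficients at most $(1-\beta)^{g^2}$. By Lemma~\ref{comparison}, we may replace their laws by $\mu_{\beta_1}$ and $\mu_{\beta_2}$ respectively, where
\[
\beta_1=g\beta/2\qquad\text{and}\qquad\beta_2=g^2\beta/2.
\]
We make no further changes to the matrix. The next three steps build a nonzero minor that uses every light line, starting from the empty minor.

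\smallskip\noindent\emph{Step 2: exceptional lines.}
For a light line $v$, let $y_v\in\F^r$ list its entries in the heavy lines. Put $\ell=r\beta_1/6\geq\eta c_0D/24$. The expected number of nonzero coordinates of $y_v$ is at least $4\ell$. Mark $v$ if this number is less than $2\ell$, and reveal nothing else about $y_v$. These marks are independent, and each has probability at most $e^{-\ell/2}$.

Go through the marked light lines. If such a line is still unused, adjoin it to the minor with a partner that is an unused, unreserved $\Gamma$-neighbor, keeping the minor nonzero. The procedure fails if this is impossible. We expose only those entries of the light block that lie in the current line or in used lines. Each available neighbor thus has a fresh entry, which avoids its forbidden value with probability at least $1/2$, independently of the others.

We bound the failures in Steps 1 and 2 together. Each line is tested for a mark at most once, and is marked with conditional probability at most $e^{-cD}$, where $c=c(c_0)>0$. At most $2gr$ merges take place on each side. Hence the connectors run out with probability at most $2\cdot2^{3gr}e^{-cDgr}\leq2^{-D}$. A given line has at least $0.01D$ marked lines within $\Gamma$-distance two with probability at most
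\[
(111D^2e^{-cD})^{0.01D}\leq2^{-D}.
\]
An unreserved neighbor is unavailable only if it is marked or is the partner of a marked line. Outside the preceding events, every line seeking a partner therefore has at least $0.98D$ available neighbors. A search among that many neighbors fails with conditional probability at most $2^{-0.98D}$. So the total failure probability in these two steps is $O(n2^{-0.98D})$.

\smallskip\noindent\emph{Step 3: the light block.}
Expose the whole light block. Extend the minor within it, one row and one column at a time, for as long as it can be kept nonzero. If $s$ light rows and $s$ light columns remain, then all $s^2$ entries between them take their forbidden values. Conditioning only on Step 1 and taking a union bound over all square submatrices, we find that
\[
\Pr[s>\gamma r]\leq4^n(1-\beta/2)^{\gamma^2r^2}\leq2^{-D},
\]
since $\beta r^2$ is at least a constant multiple of $Dn$. We declare failure if $s>\gamma r$.

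\smallskip\noindent\emph{Step 4: the remaining light lines.}
These lines are unmarked. Their vectors $y_v$ are independent, and each has law $\mu_{\beta_1}^{\otimes r}$ conditioned on having at least $2\ell$ nonzero coordinates. This condition has probability at least $1/2$.

Adjoin the remaining light columns one at a time, each with an unused heavy row. When treating $v$, condition on all entries of the used columns. The forbidden values in the unused heavy rows then depend only on the coordinates of $y_v$ in the at most $\gamma r$ used heavy rows. If the step fails, there are two possibilities. Either at least $\ell$ of those coordinates are nonzero, or the rest of $y_v$ equals a prescribed vector with at least $\ell$ nonzero coordinates. The failure probability is thus at most
\[
2\left(\left(\frac{e\gamma r\beta_1}{\ell}\right)^\ell+\beta_1^\ell\right)\leq4(6e\gamma)^\ell\leq2^{-D}.
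\]
All columns used so far are light, so the vectors $y_v$ of the remaining light rows have not been exposed. We adjoin these rows with unused heavy columns in the same way.

\smallskip
The total failure probability is $O(n2^{-0.98D})\leq n2^{-0.9D}$. On success, the unused heavy lines form a square block $X$ of order $m=r-s\geq r/2$ whose complementary minor is nonzero. The procedure has not looked at any entry of $X$. Given everything outside $X$, its entries are therefore independent with law $\mu_{\beta_2}$. Since $\beta_2\leq1/2$ and $\beta_2m\geq g\eta c_0D/8\geq10D$, Lemma~\ref{contraction}(a) completes the proof.
\end{proof}

\begin{proposition}\label{sparseprop}
There are $\alpha_0,d_0>0$, depending only on $q$ and $\eps$, such that every $\eps$-admissible law with $\alpha\leq\alpha_0$ and $d=\alpha n\geq d_0$ satisfies
\[
b(A_n)\leq\pi_n+n\rho^ne^{-d/2000}.
\]
\end{proposition}

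\begin{proof}
Let $\overline\beta$ be given by Lemma~\ref{absorption} for $c_0=\eps/100$. Put $\alpha_0=\min(\overline\beta,10^{-2})$, so that $\rho^n\geq e^{-1.01d}$, and then take $d_0$ large. We use induction on $n$, simultaneously for all such laws.

Write $\nu=(1-\alpha)\delta_0+\alpha\xi$, where $\xi$ is symmetric and gives mass at least $\eps$ to each nonzero element. For $a\leq1/2$, the nontrivial Fourier coefficients of $(1-a)\delta_0+a\xi$ lie in $[0,1-a\eps]$. Generate $A_n$ by first placing each position in a graph $\Gamma$ independently with probability $1.9\alpha$. Then use this law with $a=1/2$ on $\Gamma$, and with $a=0.05\alpha/(1-1.9\alpha)$ elsewhere. Let $\Gamma^+$ be the union of $\Gamma$ and the support of $A_n$. It has edge probability at most $2\alpha$.

Call a line \emph{low} if its $\Gamma$-degree is less than $1.8d$. By Chernoff's inequality, this has probability at most $e^{-d/1000}$, even when a bounded number of its positions are ignored. Put $J=3000$, and consider the following events.
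\begin{enumerate}[(E1)]
\item Some $\Gamma$-degree exceeds $17d$, or more than $n/2$ lines are low.
\item Some line has at least $J$ low lines within $\Gamma^+$-distance two.
\item Some line $v$ has at most $J$ nonzero entries, and one of them begins a $\Gamma^+$-path of length at most two from $v$ to another line that is low.
\end{enumerate}
Binomial tail bounds give $\Pr[\mathrm{E1}]=O(ne^{-2d})$. On (E2), the graph $\Gamma^+$ contains a tree with at most $2J+1$ vertices, of which $J$ are low. The expected number of trees of this size is $nd^{O(1)}$. The positions joining different vertices of a given tree to lines outside it are disjoint. Hence $\Pr[\mathrm{E2}]\leq nd^{O(1)}e^{-3d}$. Apart from one specified position, a line has at most $J$ nonzero entries with probability $O(d^J\rho^n)$. The same count, applied to paths, therefore gives $\Pr[\mathrm{E3}]\leq nd^{O(1)}\rho^ne^{-d/1000}$.

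Reveal $\Gamma$, and stop if (E1) holds. Otherwise go through the low lines. Expose each one that is still present, and use Lemma~\ref{contraction}(b) to delete it with a partner in which it has a nonzero entry. Stop if there is no partner. This procedure only deletes lines, so we may analyze it on the original probability space.

Suppose that $A_n$ has no zero line and that none of (E1)--(E3) holds. Every deleted line is low or is the partner of a low line. Since (E2) fails, each line loses fewer than $J$ of its $\Gamma^+$-neighbors. If a low line had lost all its nonzero entries before its turn, then (E3) would hold. Hence the procedure finishes. It leaves a matrix of order $n'\geq n/2$ whose $\Gamma$-degrees lie in $[1.7d,17d]$.

This last conclusion depends only on the exposed data. Whenever it holds, the remaining entries have their original independent laws given $\Gamma$. Lemma~\ref{absorption} then applies with $D=1.7d$, because $c_0D/n'\leq0.05\eps\alpha$. We obtain
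\[
b(A_n)\leq\pi_n+\Pr[\mathrm{E1}\cup\mathrm{E2}\cup\mathrm{E3}]+n2^{-1.53d}+\sup b_m(\beta'),
\]
where $m<n$, $\beta'\leq1/2$, and $\beta'm\geq17d$.

Put $\alpha'=\beta'(1-1/q)$, so that $\alpha'm\geq11d$. If $\alpha'\leq\alpha_0$, the induction hypothesis gives $b_m(\beta')\leq3m(1-\alpha')^m$. Otherwise Proposition~\ref{denseprop} with $\beta_0=\alpha_0$ gives the same bound, since $\mu_{\beta'}$ has $\tau\geq1/2$ and $m\geq d_0$. The supremum is thus at most $3ne^{-11d}$. Finally, $2^{-1.53d}\leq e^{-1.06d}\leq\rho^ne^{-0.05d}$. For large $d_0$, the error terms sum to at most $n\rho^ne^{-d/2000}$.
\end{proof}

\section{Completion of the proof}\label{completion}

\begin{proof}[Proof of Theorem~\ref{main}]
Every nontrivial Fourier coefficient of $\pi_n\delta_0+(1-\pi_n)\U$ equals $\pi_n$. By Fourier inversion and Lemma~\ref{lower}, it suffices to bound $b(A_n)-\pi_n$ from above by an expression of the form on the right of \eqref{mainbound}.

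If $\alpha\leq\alpha_0$ and $\alpha n\geq d_0$, this follows from Proposition~\ref{sparseprop}. If $\alpha\leq\alpha_0$ and $\alpha n<d_0$, then $\rho^n$ is bounded below and the claim is trivial. If $\alpha>\alpha_0$, apply Proposition~\ref{denseprop} with $\beta_0=\eps\alpha_0$. In this case $n=O(\alpha n)$, and \eqref{pibounds} gives $2n\rho^n=\pi_n+O(\rho^n)$. The required bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
We may assume that $n$ is large. The distance from $\pi_n\delta_0+(1-\pi_n)\U$ to $\U$ is exactly $(1-1/q)\pi_n$. If $n\rho^n\geq\log n$, then $\pi_n\geq1-1/n$, and (i) is immediate.

Otherwise \eqref{pibounds} gives $n\rho^n\leq2\pi_n\log n$. By Theorem~\ref{main}, it suffices to show that $(1+\alpha n)^Ce^{-c\tau\alpha n}$ is at most a fixed negative power of $n$. If $\alpha\leq1/4$, this holds because $\tau\geq1-2\alpha\geq1/2$ and $\alpha n\geq\frac13\log n$. If $\alpha>1/4$, it holds once $C_1$ is large. This proves (i).

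The upper bound in (ii) follows from \eqref{pibounds} and \eqref{mainbound}. For uniform entries, Lemma~\ref{lower} and Fourier inversion give
\[
\Pr[\per(A_n)=0]-\frac1q\geq\left(1-\frac1q\right)(\pi_n-4q^{-n})\geq nq^{-n}
\]
for large $n$, which is the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{extremal}]
Let $A_n$ have independent entries with law $\mu_{1-\tau}$. By Fourier inversion and Lemma~\ref{comparison}, every $x\in\F$ satisfies
\[
\left|\Pr[\per(A)=x]-\frac1q\right|\leq\frac1q\sum_{t\neq0}\E\psi(t\per(A_n))=\Pr[\per(A_n)=0]-\frac1q.
\]
Equality holds for $A=A_n$ and $x=0$. Scaling a row shows that the nonzero values of $\per(A_n)$ are equally likely. The right side is therefore $\dtv(\mathcal L(\per(A_n)),\U)$, and Corollary~\ref{exact}(i) applies.
\end{proof}

\end{document}
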